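\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.05in]{geometry}

\def\R{\mathbb R}
\def\EE{\mathbb E}
\def\eb{\varepsilon}
\def\Cal{\mathcal}
\def\me{\mathbf e}
\def\sgn{\operatorname{sgn}}
\def\Ex{\operatorname{Ex}}
\newcommand{\av}[1]{\langle #1\rangle}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Mass fluctuations force phase separation]
{Infinite energy solutions of the Cahn--Hilliard equation on the line:
unbounded mass fluctuations force complete phase separation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the large-time behavior of infinite-energy solutions of the classical
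Cahn--Hilliard equation on the real line. The initial datum is an arbitrary
stationary ergodic function with zero mean and values in $[-1,1]$. We prove that
coarsening can stop only if the initial mass of an interval has a variance which
is bounded independently of the length of the interval. In all other cases, the
energy per unit length tends to zero and the law of the solution converges to
the even mixture of the two pure phases. No mixing, no lower bound on the
amplitude and no preparation of the data are required. The result covers
arbitrarily weak independent noise as well as explicit deterministic almost
periodic data. The proof rests on two weighted estimates which run backward in time.
\end{abstract}

\maketitle

\section{Introduction}
This paper deals with the Cahn--Hilliard equation
\begin{equation}\label{0.ch}
u_t=\mu_{xx},\qquad \mu=-u_{xx}+f(u),\qquad f(u)=u^3-u,
\end{equation}
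on the whole line $x\in\R$, for initial data which lie in the physical range
$|u_0|\le1$ and do not stabilize at infinity. The energy density
$$
e=\tfrac12u_x^2+F(u),\qquad F(u)=\tfrac14(1-u^2)^2,
$$
of such solutions is not integrable, and the relevant quantity is the energy per
unit length.

The equation is meant to describe how a homogeneous mixture splits into domains
of the pure phases $u=\pm1$ which then keep growing. On a bounded interval, this
process has been studied in detail. Only monotone equilibria can be stable
\cite{CGS}, well separated transition layers move exponentially slowly
\cite{ABF,BX}, and the relaxation towards such layers is also understood, see
\cite{SW,OSW}. Since the work of Langer \cite{La}, one expects that in an
infinite system the coarsening goes on forever.

Much less is known rigorously for solutions of infinite energy. Caffarelli and
Muler \cite{CM} obtained uniform bounds for nonlinearities which are linear
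outside a bounded set. Eden, Kalantarov and Zelik \cite{EKZ} developed weighted
energy and $H^{-1}$-estimates in cylinders with Dirichlet conditions and
constructed attractors in uniformly local spaces, and Pennant and Zelik
\cite{PZ} proved well-posedness in the whole space. An attractor, however,
contains every bounded equilibrium and does not tell us which of them are
selected. The same is true of the theory of extended gradient systems
\cite{GS,Sl}, which places the limit points of translation invariant measures on
the set of all equilibria. The method of Kohn and Otto \cite{KO} shows that
coarsening cannot be too fast, but not that it takes place. For the Allen--Cahn
equation, coarsening of infinitely many well separated layers was studied in \cite{ER}.

The obstacle is that coarsening does stop for some data. Equation \eqref{0.ch}
has a continuum of spatially periodic equilibria, and a periodic datum with zero
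mean always keeps a positive energy per unit length. These equilibria are
unstable, see \cite{La,PM,PSZ}. But the stable manifold argument which would
dispose of them in finite dimensions is not available: the spectrum is
continuous, and a solution which approaches a periodic pattern in the mean may
still have defects, such as colliding layers, at arbitrarily late times.

Our aim is to identify a property of the initial datum without which coarsening
cannot stop. Let $u_0$ be \emph{any} stationary ergodic function with
$|u_0|\le1$ and $\EE u_0=0$. We prove (Theorem \ref{Th.main}) that
\begin{equation}\label{0.main}
\sup_{l>0}\ \EE\Big(\int_0^lu_0(x)\,dx\Big)^2=\infty
\qquad\Longrightarrow\qquad
\lim_{t\to\infty}\EE\,e(0,t)=0 .
\end{equation}
For independent noise of any amplitude the variance in \eqref{0.main} grows
linearly, but arbitrarily slow growth is enough. Periodic data show that the
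hypothesis cannot be dropped. Since nothing is assumed about mixing or about the
occurrence of rare patterns, the theorem also has deterministic consequences.
For instance, the solution starting from
\begin{equation}\label{0.ex}
u_0(x)=\sum_{j\ge1}2^{-j}\cos(2^{-j}x)
\end{equation}
separates completely, although no partial sum of this series does.

The mechanism is as follows. Near a symmetric periodic pattern, both the averaged
mass and the averaged energy obey \emph{backward} diffusion equations. For the
phase of the pattern, this is the formal coarsening criterion of Politi and
Misbah \cite{PM}. A solution of the backward heat equation which exists for all
$t>0$ and grows slowly enough is affine. So, if the pattern persisted, the
primitive of $u_0$ could not fluctuate. The difficulty is that the fluctuations
are tiny, whereas the defects have amplitude one and may occupy large regions.
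We therefore need estimates which hold through the defects. The first is a
weighted $H^{-1}$-estimate of the type used in \cite{EKZ}, read backward in
time. It has the right sign except in long domains. The second, also backward in
time, controls the space-time volume of the long domains. It is obtained by
testing the energy balance with the solution of an obstacle problem. The two
estimates close because long domains cannot stay noticeably outside $[-1,1]$.
The method gives no rate of convergence, and it uses both the dimension one and
the vanishing of the mean.

In Section \ref{s1}, we prove that solutions are uniformly bounded and do not
approach constants outside $[-1,1]$. Section \ref{s2} collects the required
properties of equilibria. The weighted estimate for the long domains is derived in
Section \ref{s3}. In Section \ref{s4}, we combine it with the $H^{-1}$-estimate
and obtain a deterministic rigidity theorem. The main result and its corollaries
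are deduced in Section \ref{s5}.

\section{A priori estimates and global solutions}\label{s1}
In order to rescale large solutions, we work in this section with the family
\begin{equation}\label{1.eq}
v_t=\mu_{xx},\qquad \mu=-v_{xx}+f_\theta(v),\qquad f_\theta(v)=v^3-\theta^2v,
\qquad 0\le\theta\le1 .
\end{equation}
Solutions are bounded on compact time intervals and are understood in the sense
of the Duhamel formula for $\partial_t+\partial_x^4$. That formula gives the
following standard facts. Every datum in $L^\infty(\R)$ generates a unique local
solution, whose existence time and bound depend only on the norm of the datum.
The solution is smooth for positive times and continues as long as it is
bounded. If $|v|\le B$, then, starting one unit of time after the initial
moment, each derivative of $v$ is bounded by a constant depending only on $B$.
Finally, uniformly bounded solutions whose data converge almost everywhere
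converge in $C^\infty_{loc}$ for positive times.

Let $F_\theta(v)=\frac14(v^2-\theta^2)^2$ and, for $b\in\R$,
\begin{equation}\label{1.Fb}
F_{\theta,b}(v):=F_\theta(v)-F_\theta(b)-f_\theta(b)(v-b)
=\tfrac14(v-b)^2\big((v+b)^2+2b^2-2\theta^2\big).
\end{equation}
The relative energy $e_b=\frac12v_x^2+F_{\theta,b}(v)$, which equals $e$ for
$\theta=b=1$, satisfies
\begin{equation}\label{1.en}
\partial_te_b+\mu_x^2=\big((\mu-f_\theta(b))\mu_x+v_xv_t\big)_x,\qquad
v_xv_t=(v_x\mu_x)_x-v_{xx}\mu_x .
\end{equation}
Let $R\ge1$ and $\phi=\phi_0^4(x/R)$, where $\phi_0\in C_c^\infty(-1,1)$ equals
one on $[-\frac12,\frac12]$. Multiplying \eqref{1.en} by $\phi$, we get, for
bounded $v$ and $b$,
\begin{equation}\label{1.loc}
\frac d{dt}\int\phi e_b+\frac12\int\phi\mu_x^2\le\frac C{R^2}\int_{-R}^R\Cal N_b,
\qquad \Cal N_b:=(v-b)^2+v_x^2+v_{xx}^2 .
\end{equation}
In particular, on the time range where the derivatives are bounded,
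\begin{equation}\label{1.dis}
\int_t^{t+R^2}\!\!\int_{|x-x_0|<R}\mu_x^2\le CR .
\end{equation}
We will also use the equation for $J=\mu_x$,
\begin{equation}\label{1.J}
J_t=-J_{xxxx}+(f_\theta'(v)J_x)_x .
\end{equation}

\begin{theorem}\label{Th.bound}
There is an absolute constant $B$ such that every solution of \eqref{0.ch} with
$|u_0|\le1$ is global and satisfies $|u|\le B$. Moreover, let $\Cal H$ be the
closure in $C^\infty_{loc}(\R)$ of the set of all profiles $u(\cdot,t)$,
$t\ge1$, of such solutions. Then the compact set $\Cal H$ contains no constant
function $b$ with $|b|>1$.
\end{theorem}

As in \cite{CM}, the reason is that on large scales the equation behaves like a
second order one. We split the proof into several lemmas. By an
\emph{equilibrium} we mean a bounded function on $\R$ for which $\mu$ is constant.

\begin{lemma}\label{Lem.eq}
A non-constant equilibrium of \eqref{1.eq} takes its values in $[-\theta,\theta]$.
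\end{lemma}
\begin{proof}
Let $\alpha<\beta$ be its infimum and supremum. The quantity
$F_\theta(v)-\mu v-\frac12v_x^2$ is constant, and $v_x\to0$ whenever
$v\to\alpha$ or $v\to\beta$. Hence $F_\theta$ lies above its chord on
$[\alpha,\beta]$. Comparing the slopes at the end points, we find
$F_{\theta,\beta}(\alpha)\le0$ and $F_{\theta,\alpha}(\beta)\le0$. By
\eqref{1.Fb}, $|\alpha|,|\beta|\le\theta$.
\end{proof}

Let $v_n$ solve \eqref{1.eq} with parameters $\theta_n\to\theta$ on
$\R\times[-T_n-1,0]$, and let $|v_n|\le B$. A \emph{limit profile} of this
sequence is a limit in $C^\infty_{loc}$, along a subsequence, of functions
$v_n(x_n+\cdot,t_n)$ with $-T_n\le t_n\le0$.

\begin{lemma}\label{Lem.macro}
Let $R_n\to\infty$, $R_n^2\le T_n$, $m_n(x,t)=v_n(R_nx,R_n^2t)$ and $k>\theta$.
Along a subsequence, $m_n(t)\to m(t)$ weakly-star for every $t\in(-1,0)$, and
$(m_n-k)_+\to q:=(m-k)_+$ in $L^2_{loc}(\R\times(-1,0))$. Moreover,
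$q_x\in L^2_{loc}$ and
\begin{equation}\label{1.sub}
q_t\le\big(f_\theta'(k+q)q_x\big)_x
\end{equation}
in the sense of distributions. At almost every point where $m>\theta$, the
constant $m(x,t)$ is a limit profile.
\end{lemma}
\begin{proof}
Let $\mu_n$ be the chemical potential in the new variables, so that
$\partial_tm_n=\partial_x^2\mu_n$. The functions $\mu_n$ are bounded, and
$\partial_x\mu_n$ is bounded in $L^2_{loc}$ by \eqref{1.dis}. So we may assume
that $m_n(t)\to m(t)$ weakly-star for every $t$ and that $\mu_n\to M$ weakly,
where $M_x\in L^2_{loc}$ and $m_t=M_{xx}$.

Fix a bounded open interval $I$, a time $t$ and any subsequence along which
$\|\partial_x\mu_n(t)\|_{L^2(I)}$ is bounded. We may assume that
$\mu_n(t)\to\mu_*$ uniformly on $I$. In the original variables, the oscillation
of the potential over intervals of fixed length tends to zero. Therefore, if
$x_n\to x\in I$, every limit profile centered at $(R_nx_n,R_n^2t)$ is an
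equilibrium with potential $\mu_*(x)$. Let $g$ be the inverse of $f_\theta$ on
$[\theta,\infty)$. By Lemma \ref{Lem.eq}, each limit point of $m_n(x_n,t)$ is
either at most $\theta$ or equal to $g(\mu_*(x))$ with $\mu_*(x)>0$. Since $m_n$
is continuous, after a diagonal extraction the same alternative holds throughout
each component of $\{\mu_*>0\}$. Thus $m_n(t)\to g(\mu_*)$ on a union of such
components, and $\limsup m_n(t)\le\theta$ on the rest of $I$. Comparing with the
weak limit, we obtain, almost everywhere in $I$,
\begin{equation}\label{1.conv}
(m_n(t)-k)_+\to q(t),\qquad \big(\mu_n(t)-f_\theta(k+q(t))\big)1_{\{q(t)>0\}}\to0,
\end{equation}
as well as $q(t)\in H^1(I)$ and $|q_x|\le C|\partial_x\mu_*|$. The limits in
\eqref{1.conv} do not depend on the subsequence.

By Chebyshev's inequality, the set of times at which
$\|\partial_x\mu_n\|_{L^2(I)}>K$ has measure $O(K^{-2})$. Hence \eqref{1.conv}
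holds in $L^2(I\times(-1,0))$. Fatou's lemma gives $q_x\in L^2_{loc}$ and shows
that a subsequence as above exists for almost every $t$, which proves the last
assertion. On $\{q>0\}$ we have $M=f_\theta(k+q)$, and so
$M_x=f'_\theta(k+q)q_x$ almost everywhere on this set.

To obtain \eqref{1.sub}, we use the convexity argument of \cite{AL}. Let
$\Psi_\delta'(m)=\min\{(m-k)_+/\delta,1\}$ and $\Psi_\delta(k)=0$. Multiply the inequality
$$
\Psi_\delta(m(t))-\Psi_\delta(m(t-\tau))\le\Psi_\delta'(m(t))\,(m(t)-m(t-\tau))
$$
by $\psi/\tau$, where $\psi\ge0$ is a test function, integrate and let
$\tau\downarrow0$. This gives
$$
-\iint\Psi_\delta(m)\psi_t\le-\iint M_x(\Psi_\delta'(m)\psi)_x
\le-\iint f_\theta'(k+q)q_x\Psi'_\delta(m)\psi_x ,
$$
and it remains to let $\delta\to0$.
\end{proof}

Let $Q_R=(-R,R)\times(-R^2,0)$, and let $\Ex(R,b)$ be the mean value of
$\Cal N_b$ over $Q_R$. The next lemma is proved by the usual compactness method
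of regularity theory, cf. \cite{AvL}.

\begin{lemma}\label{Lem.decay}
For all $B,\sigma>0$ there are $\lambda\in(0,\frac18)$ and $\eta,R_0>0$ with the
following property. Let $v$ solve \eqref{1.eq} on $\R\times[-R^2-1,0]$, where
$R\ge R_0$ and $|v|\le B$. If $b\ge\theta+\sigma$ and $\Ex(R,b)\le\eta^2$, then
there is $b'$ such that
$$
\Ex(\lambda R,b')\le\tfrac14\Ex(R,b),\qquad |b'-b|^2\le3\lambda^{-3}\Ex(R,b).
$$
\end{lemma}
\begin{proof}
The second inequality follows from the first. Suppose that the first one fails,
for the $\lambda$ chosen below, along a sequence with $R\to\infty$ and
$0<\eta^2:=\Ex(R,b)\to0$. We omit the index and assume that $b$ and $\theta$
converge. By \eqref{1.Fb}, $e_b$ is comparable with $(v-b)^2+v_x^2$. So
\eqref{1.loc} gives
\begin{equation}\label{1.cac}
\sup_{-R^2/2<t<0}\int_{|x|<R/2}\big((v-b)^2+v_x^2\big)
+\int_{-R^2/2}^0\int_{|x|<R/2}\mu_x^2\le C\eta^2R .
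\end{equation}
Call $t\in(-R^2/2,0)$ good if $R\int_{|x|<R/2}\mu_x^2\le\eta$, and bad
otherwise. The bad times have measure at most $C\eta R^2$. Since
\begin{equation}\label{1.vx}
-v_{xxx}+f'_\theta(v)v_x=\mu_x,
\end{equation}
interpolation gives $\int v_{xx}^2\le C\int(v_x^2+\mu_x^2)$ on unit intervals.
Hence the bad times contribute at most $C\eta^3R^3+C\eta^2R=o(\eta^2R^3)$ to the
integral of $\Cal N_b$ over $Q_{R/4}$.

At a good time, the oscillation of $\mu$ on $|x|<R/2$ is at most $\sqrt\eta$,
and $|v-b|\le C\eta$ at some point of $|x|<R/3$. We claim that $v-b\to0$ on
$|x|<R/3$, uniformly over the good times. Otherwise, there would also be a point
where $|v-b|=\delta$, with a fixed $\delta\in(0,\sigma)$. By Lemma \ref{Lem.eq},
the limit profiles at these two points would be two different constants larger
than $\theta$ with the same potential, which is impossible. Thus
$f'_\theta(v)\ge c>0$ there. Testing \eqref{1.vx} with $v_x$ times a cut-off and
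using \eqref{1.cac}, we see that the good times contribute at most $C\eta^2R$ to
the integral of $v_x^2+v_{xx}^2$ over $Q_{R/4}$.

Consider $z=\eta^{-1}(v(Rx,R^2t)-b)$ on $Q_{1/4}$. These functions are bounded
in $L^\infty_tL^2_x$, their time derivatives are bounded in $L^2_tH^{-1}_x$, and
they are bounded in $L^2_tH^1_x$ outside sets of times of vanishing measure. The
first two bounds give compactness in $C_tH^{-1}_x$, and interpolation then gives
compactness in $L^2(Q_{1/4})$. Since
$\eta^{-1}(f_\theta(v)-f_\theta(b))=f'_\theta(b)z+O(\eta z^2)$, the limit
$z_\infty$ solves $\partial_tz_\infty=f_\theta'(b)\partial_x^2z_\infty$, and
$\|z_\infty\|_{L^2(Q_{1/4})}^2\le2$. So the mean of $|z_\infty-z_\infty(0,0)|^2$
over $Q_\lambda$ is at most $\frac18$ for some $\lambda$ depending only on $B$
and $\sigma$. The choice $b'=b+\eta z_\infty(0,0)$ gives a contradiction.
\end{proof}

\begin{lemma}\label{Lem.max}
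Suppose that $T_n\to\infty$, $v_n(\cdot,-T_n-1)\le\theta_n$, that $v_n$
converges to a constant $b$ locally uniformly on $\R\times(-\infty,0]$, and that
no constant larger than $b$ is a limit profile. Then $b\le\theta$.
\end{lemma}
\begin{proof}
Assume that $\sigma:=(b-\theta)/3>0$. Take $\lambda,\eta,R_0$ from Lemma
\ref{Lem.decay}, decreasing $\eta$ so that $4\lambda^{-3/2}\eta<\sigma$. Let
$R_n\le\sqrt{T_n}$ be the largest number such that $\Ex_n(R,b)\le\eta^2$ for all
$R\in[R_0,R_n]$. Then $R_n\to\infty$. Iterating Lemma \ref{Lem.decay}, we find
$b_{n,0}=b,b_{n,1},\dots,b_{n,j_n}$ with
$$
\Ex_n(\lambda^jR_n,b_{n,j})\le4^{-j}\eta^2,\qquad
|b_{n,j}-b_{n,j_n}|\le C2^{-j},\qquad\lambda R_0\le\lambda^{j_n}R_n<R_0 .
$$
Since $v_n\to b$ on $Q_{R_0}$, we have $b_{n,j_n}\to b$. Therefore, for the
limit $m$ of Lemma \ref{Lem.macro}, the mean of $(m-b)^2$ over $Q_{\lambda^j}$
is at most $C4^{-j}$. Also $m\le b$, by the last assertion of that lemma.

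Take $k=\theta+\sigma$. By \eqref{1.sub}, $b-k-q$ is a non-negative weak
supersolution of a uniformly parabolic equation in divergence form. The weak
Harnack inequality \cite{Tr} bounds the mean of such a function over a rectangle
by a multiple of its essential infimum over any strictly later rectangle. This
infimum is zero on every $Q_{\lambda^j}$. Hence $q\equiv b-k$, and $m_n\to b$ in
$L^2(Q_1)$. By interpolation, $\Ex_n(R_n,b)\to0$, so $R_n^2=T_n$ for large $n$.

On the other hand, for a test function $\psi(x)\ge0$, the integrals
$\int\psi m_n\,dx$ are uniformly Lipschitz in $t$, down to the initial time
$-1-R_n^{-2}$. At that time $m_n\le\theta_n$. This contradicts $m\equiv b>\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th.bound}]
If there is no bound, we find solutions $u_n$ whose sup-norms reach
$M_n\to\infty$ for the first time at $t_n\ge c>0$. For suitable signs and points
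$x_n$, the functions
$$
v_n=\pm M_n^{-1}u_n(x_n+M_n^{-1}x,\,t_n+M_n^{-4}t)
$$
solve \eqref{1.eq} with $\theta_n=M_n^{-1}$, satisfy $|v_n|\le1$ for $t\le0$, and
$v_n(0,0)\to1$. A subsequence converges to a solution $v$ on
$\R\times(-\infty,0]$ with $\theta=0$. As $f_0'\ge0$, multiplication of
\eqref{1.J} by $\phi J$ gives $\frac d{dt}\int\phi J^2\le CR^{-2}\int_{-R}^RJ^2$.
Together with \eqref{1.dis}, this yields $\int_{|x|<R/2}J^2\le C/R$ at every
time. So $v$ is an equilibrium, and $v\equiv1$ by Lemma \ref{Lem.eq}. This
contradicts Lemma \ref{Lem.max}.

Now let $b$ be the largest constant in $\Cal H$, and let $u_n(\cdot,t_n)\to b$.
By continuous dependence, $u_n(\cdot,t_n+\cdot)\to b$ locally uniformly on
$\R\times[0,\infty)$. If $s_n\to\infty$ slowly enough, Lemma \ref{Lem.max}
applies to $u_n(\cdot,t_n+s_n+\cdot)$ and gives $b\le1$. Finally, $\Cal H=-\Cal H$.
\end{proof}

\section{Equilibria and their averages}\label{s2}
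From now on $\theta=1$, and all solutions satisfy $|u_0|\le1$. We regard a
profile as a curve $y(x)=(u,p,\mu)\in\R^3$, where $p=u_x$. Equilibria correspond
to the bounded orbits of the vector field
$$
X=p\,\partial_u+(f(u)-\mu)\,\partial_p,
$$
which has the first integrals $\mu$ and $H=F(u)-\mu u-\frac12p^2$. Along an
arbitrary profile,
\begin{equation}\label{2.dx}
\partial_xg(y)=Xg+\mu_x\,\partial_\mu g,\qquad\text{in particular,}\qquad H_x=-u\mu_x .
\end{equation}
For $|\mu|<2/\sqrt{27}$, the middle root $u_c$ of $f(u)=\mu$ is a center. Let
$\Cal P\subset\R^3$ be the open set formed by the centers and the periodic
orbits around them. In the variable $s=u-u_c$, the motion has the potential
\begin{equation}\label{2.W}
W(s)=\tfrac12(1-3u_c^2)s^2-u_cs^3-\tfrac14s^4 .
\end{equation}
In the smooth coordinate $\xi=\sgn(s)\sqrt{2W(s)}$, the orbits are circles in the
$(\xi,p)$-plane, and the period is
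$\ell=\int_0^{2\pi}\frac{ds}{d\xi}(\xi\cos\alpha+p\sin\alpha)\,d\alpha$. Thus
$\ell$ is smooth on all of $\Cal P$. Let $\Phi$ be the flow of $X$. For a smooth
function $g$ on $\Cal P$, we define the smooth functions
$$
\av g=\int_0^1g\circ\Phi_{\tau\ell}\,d\tau,\qquad
Sg=\ell\int_0^1(\tau-\tfrac12)\,g\circ\Phi_{\tau\ell}\,d\tau .
$$
They satisfy
\begin{equation}\label{2.S}
X\av g=0,\qquad XSg=g-\av g,\qquad \av{Sg}=0,\qquad X^2S^2g=g-\av g .
\end{equation}

\begin{lemma}\label{Lem.sign}
{\rm(a)} On $\Cal P$ we have $\av u=-\nu\mu$, where $\nu\ge1$ is smooth and
constant on orbits.

{\rm(b)} For $\mu=0$, the orbits in $\Cal P$ are labelled by
$H\in(0,\frac14]$. Their mean energy $\me(H):=\av e=H+\av{p^2}$ extends to an
increasing homeomorphism of $[0,\frac14]$ onto itself, and $\me'>0$ on $(0,\frac14)$.
\end{lemma}
\begin{proof}
(a) By symmetry, $\av u=0$ for $\mu=0$, so $\nu$ is smooth, and it suffices to
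consider $\mu>0$. Then $u_c<0$ and $\mu=u_c^3-u_c\le-u_c$. We show that
$\av s\le0$. Let $-s_-<0<s_+$ be the two points of the well at which $W=z$. By
\eqref{2.W}, $W(s)\ge W(-s)$ for $s>0$, so $s_+\le s_-$. Therefore,
$$
\frac{W'(s_+)}{s_+}=1-3u_c^2+3|u_c|s_+-s_+^2\ge1-3u_c^2-3|u_c|s_--s_-^2
=\frac{|W'(-s_-)|}{s_-}>0 .
$$
On the orbit $\frac12p^2+W=z_0$, it follows that
$$
\ell\av s=2\int_0^{z_0}\Big(\frac{s_+}{W'(s_+)}-\frac{s_-}{|W'(-s_-)|}\Big)
\frac{dz}{\sqrt{2(z_0-z)}}\le0 .
$$

(b) The orbit of amplitude $a\in[0,1)$ has $H=F(a)$ and
$$
\ell=4\sqrt2\int_0^{\pi/2}(2-a^2-a^2\sin^2\alpha)^{-1/2}\,d\alpha .
$$
Hence $\ell'(H)<0$, and $\ell\to\infty$ as $H\to0$. The action
$A=\oint p\,du$ is bounded and satisfies $A'=-\ell$. So $\me=H+A/\ell$ has the
derivative $-A\ell'/\ell^2>0$ and the stated limits.
\end{proof}

We extend $\me$ to $\R$ continuously by constants. We also fix an even function
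$\rho\in C_c^\infty(-1,1)$ with $\rho\ge0$ and $\int\rho=1$, and set
$\rho_r(x)=r^{-1}\rho(x/r)$.

\begin{lemma}\label{Lem.av}
Let $u_n\in\Cal H$, $r_n\to\infty$ and
$r_n\int_{|x|<2r_n}(\partial_x\mu_n)^2\to0$. Then, along a subsequence:

{\rm(a)} $\mu_n$ and $H_n$ converge to constants $\mu_0$ and $H_0$, uniformly on
$|x|\le2r_n$;

{\rm(b)} every limit point of $y_n(x_n)$ with $|x_n|\le r_n$ lies on a bounded
orbit of $X$ on which $|u|\le1$;

{\rm(c)} the images of $\rho_{r_n}dx$ under $y_n$ converge to an $X$-invariant
probability measure $\pi$, and $\sgn\mu_0\int u\,d\pi\le-|\mu_0|$;

{\rm(d)} if $\mu_0=0$, then $H_0\in[0,\frac14]$, $\int e\,d\pi=\me(H_0)$ and
$\int p^2d\pi=\me(H_0)-H_0$.
\end{lemma}
\begin{proof}
Part (a) follows from \eqref{2.dx} and the Cauchy--Schwarz inequality. The
limits of $u_n(x_n+\cdot)$ are equilibria which belong to $\Cal H$, so (b)
follows from Lemma \ref{Lem.eq} and Theorem \ref{Th.bound}. By \eqref{2.dx},
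$\int Xg\,d\pi=0$ for all smooth $g$, so $\pi$ is invariant. By Poincar\'e
recurrence, it is carried by periodic orbits and rest points. A rest point with
$|u|\le1$ has $\mu=-(1-u^2)u$, whence $u\sgn\mu\le-|\mu|$. Now (c) and (d) follow
from Lemma \ref{Lem.sign}.
\end{proof}

\section{The energy flux and a weighted estimate for long domains}\label{s3}
In this section, we show that a region of low energy cannot appear and then
disappear again unless the chemical potential pays for it. Here and in the next
section, \emph{the origin of time is moved to $t=2$}, so that $u$ and each of its
derivatives are bounded for $t\ge-1$. We use the weights
$$
w_L(x)=1/\cosh(x/L),\qquad |w_L'|\le w_L/L,\qquad L\ge1 .
$$
By interior estimates for the linear equation \eqref{1.J}, each derivative of
$\mu_x$ at $(x,t)$ is bounded by a multiple of the $L^2$-norm of $\mu_x$ on
$(x-1,x+1)\times(t-1,t)$. Thus \eqref{1.dis} implies
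\begin{equation}\label{3.dis}
\int_0^{4L^2}\!\!\int w_L\sum_{j=1}^4(\partial_x^j\mu)^2\le CL .
\end{equation}

We begin with the flux $u_xu_t$ in \eqref{1.en}. Put
$\Xi=(\mu_x^2+\mu_{xx}^2+\mu_{xxx}^2)^{1/2}$ and $h=F(u)-\frac12p^2=H+\mu u$.
Let $X_0$ be the restriction of $X$ to the plane $\mu=0$, and let $\Cal A$ be
the open annulus in this plane filled by the non-constant periodic orbits. In
this section, $\av\cdot$ and $S$ refer to $X_0$. For a smooth function $g(u,p)$
evaluated along a solution,
\begin{equation}\label{3.rules}
\partial_xg=X_0g-\mu\,\partial_pg,\qquad \partial_tg=O(\Xi),\qquad h_x=\mu p .
\end{equation}
Given $\vartheta\in C_c^\infty(0,\frac14)$ with $0\le\vartheta\le1$, we define on $\Cal A$
$$
\Theta=\vartheta(h),\qquad\gamma=\vartheta(h)\gamma_0(h),\qquad
\gamma_0=\av{p^2}/\av{u^2}>0 .
$$
Functions with compact support in $\Cal A$ are extended by zero to the whole plane.

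\begin{lemma}\label{Lem.flux}
There is $\sigma\in C_c^\infty(\Cal A)$ such that, along every solution,
$$
\Theta\,u_xu_t=-\gamma H_x+\partial_t(\mu\sigma)+\partial_xO(\Xi)+O(|\mu|\,\Xi).
$$
\end{lemma}
\begin{proof}
Since $X_0Su=u$ and $X_0u=p$, we have $\av{p\,Su}=-\av{u^2}$. So
$g=\Theta p+\gamma Su$ satisfies $\av{gp}=0$. Put $g_1=S(gp)$. The one-form
$g\,du-dg_1$ vanishes on $X_0$, and therefore
$$
g\,du=dg_1+g_2\,dh,\qquad g_1,g_2\in C_c^\infty(\Cal A).
$$
The reflection $p\mapsto-p$ preserves each orbit and reverses its direction, so
$S$ exchanges even and odd functions of $p$. Hence $g$, $g_1$ and $g_2$ are odd,
and $\av{g_1}=\av{g_2}=0$. By \eqref{2.S} and \eqref{3.rules},
$g_i=\partial_xSg_i+\mu\,\partial_pSg_i$ along the solution. Consequently,
\begin{align*}
gu_t=\partial_tg_1+g_2h_t
&=\partial_x\big(\partial_tSg_1+h_tSg_2\big)+\partial_t(\mu\,\partial_pSg_1)
-(\mu p)_tSg_2+\mu h_t\,\partial_pSg_2\\
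&=\partial_xO(\Xi)+\partial_t(\mu\sigma)+O(|\mu|\,\Xi),
\end{align*}
where $\sigma=\partial_pSg_1-pSg_2$. It remains to note that
$$
\Theta u_xu_t-gu_t=-\gamma Su\,\mu_{xx}
=-\partial_x(\gamma Su\,\mu_x)+\gamma u\mu_x+O(|\mu|\,\Xi)
$$
and that $u\mu_x=-H_x$.
\end{proof}

Since $\me$ is increasing, this lemma turns the energy balance into a backward
diffusion. The precise statement is the following.

\begin{proposition}\label{Prop.back}
There is an absolute constant $C_0$ with the following property. Let
$H_*\in(0,\frac14)$, $e_*=\me(H_*)$ and $K,\delta_0>0$. Then there are
$r,c,C>0$ and, for every solution, smooth functions $E,\Cal G,\Cal R$, bounded
together with their derivatives, and a bounded function $\kappa\ge0$ such that
$|E|\le C_0$ and
\begin{gather}
E_t+\tfrac18\rho_r*\Xi^2\le-\Cal G_{xx}+\Cal R_x,\qquad
|\Cal R|\le\kappa\,(\rho_r*\Xi^2)^{1/2},\label{3.a}\\
(E-e_*)\Cal G\ge K\kappa^2+c\big((E-e_*)^2+\Cal G^2\big)-C\Upsilon,\label{3.b}\\
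|E-\me(H)|\le\delta_0+C\Upsilon^{1/2},\label{3.c}
\end{gather}
where $\Upsilon(x,t)=\int_{x-2r}^{x+2r}(\mu^2+\Xi^2)$.
\end{proposition}
\begin{proof}
Take $\vartheta=1$ on $[\delta,\frac14-\delta]$, where $\delta$ is small and will
be fixed below, and put $G(H)=\int_{H_*}^H\vartheta\gamma_0$. By \eqref{1.J},
$$
\tfrac12(J^2)_t+J_{xx}^2+f'(u)J_x^2=(f'(u)JJ_x+2J_xJ_{xx})_x-(JJ_{xx})_{xx}.
$$
Using $f'\ge-1$ and $2J_x^2\le2(JJ_x)_x+2J^2+\frac12J_{xx}^2$, we get
$$
\tfrac12(J^2)_t+\tfrac12J_{xx}^2+J_x^2\le2J^2+\partial_xO(\Xi^2)+\partial_x^2O(\Xi^2).
$$
Add one quarter of this inequality to \eqref{1.en} and apply Lemma
\ref{Lem.flux}. For the corrected energy
$$
\tilde e=e+\tfrac18\mu_x^2-\partial_x(\mu\sigma)-\partial_x^2(\Theta S^2e),
$$
we obtain
$$
\tilde e_t+\tfrac18\Xi^2\le-\partial_x^2\big(G(H)+O(\Xi)\big)+\partial_xR,\qquad
|R|\le\tilde\kappa\,\Xi,
$$
where $\tilde\kappa=(1-\Theta)|u_x|+C(|\mu|+\Xi+|G'(H)-\gamma|)$. Let $E$,
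$\Cal G$, $\Cal R$ and $\kappa^2$ be the convolutions of $\rho_r$ with
$\tilde e$, $G(H)+O(\Xi)$, $R$ and $\tilde\kappa^2$, respectively. Then
\eqref{3.a} holds. The last two terms of $\tilde e$ are derivatives of bounded
functions, so $|E|\le C_0:=1+\sup_{\Cal H}(e+\mu_x^2)$ for large $r$. Moreover,
by \eqref{2.S} and \eqref{3.rules},
\begin{equation}\label{3.et}
\tilde e=\Theta\,\me(h)+(1-\Theta)e+O(|\mu|+|\mu_x|).
\end{equation}

We choose $\delta$, then a large $r$, and then a small $\eta$. As all the
functions are bounded, it suffices to check \eqref{3.b} and \eqref{3.c} at
points $x$ where $\Upsilon\le\eta$. On the window $[x-r,x+r]$, the functions
$\mu$, $H-H(x)$ and $h-H(x)$ are $O(\Upsilon^{1/2})$. By Lemma \ref{Lem.av}(b),
for large $r$ and small $\eta$, every point of the window at which
$h\in\operatorname{supp}\vartheta$ has $(u,p)\in\Cal A$. So $\Theta=\vartheta(h)$
and $\gamma=G'(h)$ on the window. It follows that, at the point $x$,
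$$
\Cal G=G(H)+O(\Upsilon^{1/2}),\qquad
\kappa^2\le2\rho_r*\big((1-\Theta)^2u_x^2\big)+C\Upsilon .
$$
By Lemma \ref{Lem.av}(d) and \eqref{3.et}, we may also assume that
$$
|E-\me(H)|\le\delta,\qquad \rho_r*u_x^2\le\me(H)-H+\delta,\qquad
-\delta\le H\le\tfrac14+\delta .
$$
This gives \eqref{3.c} if $\delta\le\delta_0$.

Suppose first that $H\in[2\delta,\frac14-2\delta]$. Then $\Theta=1$ on the
window, so $\kappa^2\le C\Upsilon$ and $E=\me(H)+O(\Upsilon^{1/2})$. On this
interval the ratio $G(H)/(\me(H)-e_*)$ lies between two positive constants, and
\eqref{3.b} follows.

For the other values of $H$, the numbers $G(H)$ and $\me(H)-e_*$ have the same
sign, and their moduli exceed some $c_0>0$ independent of $\delta$. Thus
$(E-e_*)\Cal G\ge c_0^2/4$. Since $\me(H)-H$ vanishes at $0$ and at $\frac14$,
we have $K\kappa^2\le c_0^2/8$ if $\delta$, and then $\eta$, are small. This
proves \eqref{3.b}.
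\end{proof}

\begin{definition}\label{Def.arr}
A solution is \emph{arrested at the level} $H_\infty\in(0,\frac14]$ if, for
every $k>0$,
$$
\sup_{|x|\le kL}\big(|\mu|+|H-H_\infty|\big)(x,sL^2)\to0\qquad\text{as }L\to\infty,
$$
in measure with respect to $s\in(0,k)$.
\end{definition}

Let $u$ be such a solution. We apply Proposition \ref{Prop.back} with
$$
H_*=\tfrac12H_\infty,\qquad
\delta_0=\tfrac13\min\{e_*-\me(H_*/2),\ \me(H_\infty)-e_*\}
$$
and with an absolute constant $K$ which is specified in the next proof. Put
$a=e_*-E$ and
$$
Y(L)=\int_0^{L^2}\!\!\int w_La_+^2,\qquad M(L)=\int_0^{L^2}\!\!\int w_L\mu^2 .
$$
The quantity $Y$ measures the volume of the long domains. Indeed, by \eqref{3.c},
\begin{equation}\label{3.C}
1_{\Cal C}\le C(a_+^2+\Upsilon),\qquad\text{where}\quad\Cal C:=\{(x,t):\ H\le H_*/2\}.
\end{equation}

\begin{theorem}\label{Th.long}
For an arrested solution,
\begin{equation}\label{3.Y}
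Y(L)\le o(1)\,Y(2L)+C\big(M(2L)+L\big)\qquad\text{as }L\to\infty .
\end{equation}
\end{theorem}
\begin{proof}
Write $w=w_L$. Hardy's inequality on the two half-lines gives
$\int\varphi^2/w\le CL^2\int\varphi_x^2/w$ for $\varphi\in C_c^\infty(\R)$. In
the corresponding completion, consider the obstacle problem
$$
Z(t)=\max_{\varphi\ge0}\Big\{\int a(\cdot,t)\varphi-\frac12\int\frac{\varphi_x^2}w\Big\}.
$$
Let $\varphi$ be the maximizer and $\psi=\varphi_x/w$. By homogeneity and Hardy's
inequality,
\begin{equation}\label{3.Z}
0\le Z=\frac12\int w\psi^2\le CL^2\int wa_+^2 .
\end{equation}
The standard theory of the obstacle problem \cite{KS} gives
$a\le-\psi_x\le a_+$, with $-\psi_x=a$ on $\{\varphi>0\}$. So $\psi$ is
Lipschitz and vanishes on $\{\varphi=0\}$. Hence, almost everywhere,
$$
\psi_x=-a\,1_{\{\varphi>0\}},\qquad a\le0\ \text{ on }\{\varphi=0\}.
$$
In particular, $|\psi_x|\le C_0+1$. Move from a point $x$ in the direction in
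which $\varphi$ decreases, over the distance $\min\{|\psi(x)|/(2C_0+2),L\}$.
Since $\varphi$ stays non-negative, we get
$\varphi\ge c\,w|\psi|\min\{|\psi|,L\}$ at $x$. Thus
\begin{equation}\label{3.gl}
\varphi_x^2\le K_0\,w\,\varphi\,(1+|\psi|/L)
\end{equation}
with an absolute constant $K_0$. We take $K=2K_0+1$.

The function $Z$ is Lipschitz in $t$, and $Z'\ge\int a_t\varphi$ almost
everywhere, because $\varphi(t)$ is a competitor at later times. By \eqref{3.a},
$$
Z'\ge\frac18\int\varphi\,\rho_r*\Xi^2+\int\varphi_{xx}\Cal G+\int\varphi_x\Cal R .
$$
There are no boundary terms, since $\varphi$ and $\varphi_x$ decay
exponentially. We substitute
$\varphi_{xx}=w(E-e_*)1_{\{\varphi>0\}}+w'\psi$ and estimate the last integral by
Young's inequality and \eqref{3.gl}. This gives
$$
Z'\ge\int_{\{\varphi>0\}}w\Big((E-e_*)\Cal G-\frac{|\psi|}L|\Cal G|
-2K_0\Big(1+\frac{|\psi|}L\Big)\kappa^2\Big).
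$$
Since $\kappa$ is bounded, the two terms containing $\psi$ are at most
$c\,\Cal G^2+\kappa^2+C\psi^2/L^2$. By \eqref{3.b} and \eqref{3.Z},
$$
Z'+CL^{-2}Z\ge c\int wa_+^2-C\int w\Upsilon .
$$
Multiply by $e^{Ct/L^2}$ and integrate up to a time $T\in[L^2,4L^2]$. In view of
\eqref{3.dis} and $Z(0)\ge0$,
$$
Y(L)\le CZ(T)+C(M(2L)+L).
$$

It remains to choose $T$. Fix $k>0$. Where $\mu$ is uniformly small, so is
$\Upsilon$, by interpolation. Hence, by Definition \ref{Def.arr} and
\eqref{3.c}, for large $L$ the times $T\in[L^2,4L^2]$ at which $a\le0$ on
$|x|\le kL$ form a set of measure at least $L^2$. At such a time, \eqref{3.Z}
gives $Z(T)\le Ce^{-k/2}L^2\int w_{2L}a_+^2$. So $Z(T)\le Ce^{-k/2}Y(2L)$ for one
of them. As $k$ is arbitrary, the theorem is proved.
\end{proof}

\section{The backward $H^{-1}$-estimate and rigidity}\label{s4}
We keep the arrested solution and the notation of the previous section. Let $U$
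be a primitive of the conservation law, that is, $U_x=u$ and $U_t=\mu_x$.
Formally, $\frac12\frac d{dt}\int U^2=-\int\mu u$, and Lemma \ref{Lem.sign}(a)
suggests that this is positive. We first remove the oscillations of the pattern.
Denote by $\nu_\infty\ge1$ the value of $\nu$ on the orbit with $\mu=0$ and $H=H_\infty$.

\begin{lemma}\label{Lem.mass}
For every small $\eb>0$ there are $r'\ge1$ and smooth functions $\hat U,\hat\mu$
such that $\hat U_t=\hat\mu_x$ and
\begin{gather}
|\hat U-U|\le C_\eb,\qquad|\hat\mu-\mu|\le C_\eb D^{1/2},\label{4.a}\\
\hat\mu\,\hat U_x\le-\tfrac12\mu^2+C\eb\,1_{\Cal C}+C_\eb D,\label{4.b}\\
|\hat U_x+\nu_\infty\mu|\le\omega_\eb\big(|\mu|+|H-H_\infty|\big)\,
\big(|\mu|+1_{\Cal C}\big)+C_\eb D^{1/2}.\label{4.c}
\end{gather}
Here $D(x,t)=\int_{x-2r'}^{x+2r'}\sum_{j=1}^4(\partial_x^j\mu)^2$, the constant
$C$ is independent of $\eb$, and $\omega_\eb$ is a bounded function with
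$\omega_\eb(s)\to0$ as $s\to0$.
\end{lemma}
\begin{proof}
The set $\Cal K=\Cal P\cap\{\mu=0,\ H\ge H_*/2\}$ is compact and invariant. Let
$\zeta\in C_c^\infty(\Cal P)$ be equal to one near $\Cal K$. Replacing $\zeta$
by $\av\zeta$, we may assume that $X\zeta=0$. Put $\chi=\zeta S^2u$, where now
$S$ refers to $X$, and
$$
\hat U=\rho_{r'}*(U-\partial_x\chi),\qquad\hat\mu=\rho_{r'}*(\mu-\partial_t\chi).
$$
Then $\hat U_t=\hat\mu_x$, and $\hat U_x$ is bounded independently of $r'$.
Since $u_t=\mu_{xx}$ and $\mu_t=-\mu_{xxxx}+f'(u)\mu_{xx}$, we have
\eqref{4.a}. By \eqref{2.dx} and \eqref{2.S},
\begin{equation}\label{4.m}
\hat U_x=\rho_{r'}*(u-X^2\chi)+O(D^{1/2}),\qquad X^2\chi=\zeta(u-\av u).
\end{equation}
We take $r'$ large and then $\eta$ small, depending on $\eb$. By boundedness, it
suffices to prove \eqref{4.b} and \eqref{4.c} at points where $D\le\eta$. There
are three cases.

Let $|\mu|\ge\eb$. As $X^2\chi$ has zero mean for every invariant measure, Lemma
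\ref{Lem.av}(c) gives $\hat U_x\sgn\mu\le-\frac34|\mu|$. Also
$|\hat\mu-\mu|\le\frac14|\mu|$, and \eqref{4.b} follows.

Let $|\mu|<\eb$ and $H\le H_*/2$. Then the point belongs to $\Cal C$ and
$|\hat\mu|\le2\eb$, which again gives \eqref{4.b}. In these two cases,
\eqref{4.c} is trivial, because both $|\mu|+1_{\Cal C}$ and the argument of
$\omega_\eb$ are bounded from below.

Let finally $|\mu|<\eb$ and $H>H_*/2$. For small $\eb$, Lemma \ref{Lem.av}(a),(b)
shows that $y$ stays close to $\Cal K$ on $[x-r',x+r']$, so $\zeta=1$ there.
Since $\partial_x\av u=O(|\mu_x|)$, formula \eqref{4.m} becomes
$$
\hat U_x=\av u+O(D^{1/2})=-\nu\mu+O(D^{1/2}).
$$
Now \eqref{4.b} follows from $\nu\ge1$, and \eqref{4.c} from the continuity of $\nu$.
\end{proof}

We measure the fluctuations of the mass on the scale $L$ by
$$
\Lambda_0(L)^2=\min_{\alpha\in\R}\frac1L\int w_L(U_0-\alpha)^2,\qquad
\Lambda(L)^2=\min_{\alpha\in\R}\frac1{L^3}\int_0^{L^2}\!\!\int w_L(U-\alpha)^2,
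$$
where $U_0=U(\cdot,0)$. Let $\alpha(L)$ be the minimizer in the second formula.
The main result of this section says that, for an arrested solution, the
fluctuations can be large only because $U_0$ is nearly linear on all large scales.

\begin{theorem}\label{Th.rig}
Let $u$ be arrested and let $\Lambda_0(L)\to\infty$ as $L\to\infty$. Then, after
replacing $u$ by $-u$ if necessary, there are numbers $\lambda_L\to+\infty$ such that
\begin{equation}\label{4.lin}
\sup_{|x|\le2L}\big|\rho_L*U_0(x)-U_0(0)-\lambda_L\,x/L\big|=o(\lambda_L)
\end{equation}
as $L\to\infty$ through the powers of two.
\end{theorem}
\begin{proof}
\emph{Step 1. The backward estimate.} Let $\alpha=\alpha(2L)$ and $w=w_L$. By
\eqref{4.a} and \eqref{4.b},
\begin{multline*}
\frac12\frac d{dt}\int w(\hat U-\alpha)^2
=-\int w\hat\mu\hat U_x-\int w'\hat\mu(\hat U-\alpha)\\
\ge\frac14\int w\mu^2-\frac2{L^2}\int w(\hat U-\alpha)^2
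-C\eb\int w1_{\Cal C}-C_\eb\int wD .
\end{multline*}
Integrate over $(0,T)$ and average over $T\in[L^2,4L^2]$. Put $N=M+Y$. Using
\eqref{3.dis} and \eqref{3.C}, we obtain
\begin{equation}\label{4.M}
L\Lambda_0(L)^2+M(L)\le CL\Lambda(2L)^2+C\eb N(2L)+C_\eb L .
\end{equation}
The constant $C$ does not depend on $\eb$, since all the objects of Section
\ref{s3} were fixed before $\eb$. The functions $M$ and $Y$ are non-decreasing.
So \eqref{3.Y} and \eqref{4.M}, applied on the scale $2L$, give for large $L$
$$
N(L)\le C\eb N(4L)+C_\eb L\big(\Lambda(4L)^2+1\big).
$$
We fix $\eb$ so that $C\eb\le4^{-6}$. Since $N(L)\le CL^3$, iteration yields
\begin{equation}\label{4.N}
N(L)\le CL\sum_{j\ge1}4^{-5j}\big(\Lambda(4^jL)^2+1\big).
\end{equation}

\emph{Step 2. Regular scales.} Call a power of two $L$ \emph{regular} if
$\Lambda(2^jL)\le3^j\Lambda(L)$ for all $j\ge0$. Since $u$ and $\mu$ are
bounded, $|U-\rho_L*U|\le CL$ and $|\partial_t(\rho_L*U)|\le C/L$. Hence
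$\Lambda(L)\le CL$. Also $\Lambda>0$, because $U_0$ is not constant. Thus the
positive sequence $3^{-j}\Lambda(2^j)$ tends to zero, and there are arbitrarily
large regular scales. On such scales, \eqref{4.M} and \eqref{4.N} give
$\Lambda_0(L)\le C(\Lambda(L)+1)$. Therefore $\Lambda(L)\to\infty$ along regular
scales, and
\begin{equation}\label{4.reg}
N(kL)\le C_kL\Lambda(L)^2,\qquad k=1,2,4,\dots
\end{equation}

\emph{Step 3. The limit.} Let $L\to\infty$ along regular scales and put
$$
V^L(x,t)=\frac{\hat U(Lx,L^2t)-\alpha(L)}{\Lambda(L)},\qquad
P^L(x,t)=\frac{L\,\hat\mu(Lx,L^2t)}{\Lambda(L)},
$$
so that $V^L_t=P^L_x$. Since $|\alpha(2l)-\alpha(l)|\le C\Lambda(2l)$ for all
$l$, regularity implies
\begin{equation}\label{4.gr}
\frac1{k^3}\int_0^{k^2}\!\!\int w_k\,|V^L|^2\le Ck^{2\log_23},\qquad k=1,2,4,\dots
\end{equation}
Multiply the functions $\mu$, $1_{\Cal C}$ and $D^{1/2}$ by $L/\Lambda(L)$ and
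write them in the new variables. By \eqref{4.reg}, \eqref{3.C} and
\eqref{3.dis}, the first two are bounded in $L^2_{loc}(\R\times[0,\infty))$, and
the third tends to zero there. By \eqref{4.a} and \eqref{4.c}, $P^L$ and $V^L_x$
are bounded in the same space. The factor $\omega_\eb$ in \eqref{4.c} is bounded
and tends to zero in measure, by Definition \ref{Def.arr}. Hence
$V^L_x+\nu_\infty P^L\to0$ in $L^1_{loc}$.

By the Aubin--Lions lemma, a subsequence of $V^L$ converges in
$L^2_{loc}(\R\times[0,\infty))$ and in $C_{loc}([0,\infty),H^{-1}_{loc})$ to a
solution of the backward heat equation
$$
\nu_\infty V_t+V_{xx}=0,\qquad x\in\R,\ t>0 .
$$
By \eqref{4.gr} and the interior estimates for the heat equation,
$|V_{xx}|\le Ck^{\log_23-2}$ for $|x|<k/2$, $0<t<k^2/2$. Letting $k\to\infty$,
we find $V=\alpha_0+\beta x$ with constant coefficients.

Estimate \eqref{4.gr} with $k=2$ controls the tails, so $V^L\to V$ in
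$L^2(\R\times(0,1),w_1\,dx\,dt)$. The definitions of $\alpha(L)$ and
$\Lambda(L)$ now give $\alpha_0=0$ and $\beta=\pm\beta_0$, where
$\beta_0^{-2}=\int x^2w_1$. For the same reason,
\begin{equation}\label{4.half}
\Lambda(L/2)/\Lambda(L)\to\tfrac12,\qquad\alpha(L)-\alpha(L/2)=o(\Lambda(L)),
\end{equation}
and $V^{L/2}$ has the same limit as $V^L$.

\emph{Step 4. All large scales are regular.} Relations \eqref{4.half} hold along
a subsequence of every sequence of regular scales, and thus along all regular
scales. In particular, if $L$ is regular and large enough, then
$\Lambda(L)\le3\Lambda(L/2)$, so $L/2$ is regular too. By downward induction,
all large powers of two are regular. By the last statement of Step 3, the sign of
$\beta$ is eventually the same on all scales, and we may assume that it is
positive. Summing \eqref{4.half} over the scales, we get
$\alpha(L)-U_0(0)=o(\Lambda(L))$. Finally, $V^L(\cdot,0)\to\beta_0x$ in
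$H^{-1}_{loc}$, so $\rho*V^L(\cdot,0)\to\beta_0x$ locally uniformly. This is
\eqref{4.lin} with $\lambda_L=\beta_0\Lambda(L)$.
\end{proof}

\section{Complete phase separation}\label{s5}
We return to the original time variable. A \emph{stationary ergodic} datum is a
random function $u_0(x)=\mathsf u\circ\tau_x$, where $(\tau_x)_{x\in\R}$ is an
ergodic measurable flow preserving a probability measure and $\mathsf u$ is a
random variable. If $|u_0|\le1$, then, by Theorem \ref{Th.bound} and uniqueness,
the solution is global and stationary with respect to the same flow. Its energy
per unit length is
$$
\Cal E(t):=\EE\,e(0,t)=\lim_{l\to\infty}\frac1{2l}\int_{-l}^le(x,t)\,dx
\qquad\text{almost surely}.
$$
Taking expectations in \eqref{1.en}, we see that $\Cal E'(t)=-\EE\mu_x^2(0,t)$
for $t>0$. The mean of $u$ is conserved.

\begin{theorem}\label{Th.main}
Let $u_0$ be stationary and ergodic, $|u_0|\le1$, $\EE u_0=0$ and
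\begin{equation}\label{5.var}
\sup_{l>0}\ \EE\Big(\int_0^lu_0(x)\,dx\Big)^2=\infty .
\end{equation}
Then $\Cal E(t)\to0$ as $t\to\infty$, and the law of $u(\cdot,t)$ on
$C^\infty_{loc}(\R)$ converges weakly to $\frac12(\delta_{+1}+\delta_{-1})$.
\end{theorem}
\begin{proof}
Suppose that $\Cal E(t)\downarrow\Cal E_\infty>0$. We first show that the
solution is almost surely arrested. Put
$$
\Delta(T)=\Cal E(T)-\Cal E_\infty=\EE\int_T^\infty\mu_x^2(0,t)\,dt .
$$
By the ergodic theorem, almost surely and for every integer $T\ge1$, the functions
$$
u(Lx,T),\qquad e(Lx,T),\qquad\int_T^\infty\mu_x^2(Lx,t)\,dt
$$
converge, as measures in $x$, to the constants $0$, $\Cal E(T)$ and $\Delta(T)$
as $L\to\infty$. Fix such a realization. Since $\Delta(T)\to0$, we have
\begin{equation}\label{5.dis}
\int_{s_1}^{s_2}L\int_{|x|<2kL}\mu_x^2(x,sL^2)\,dx\,ds\to0
\qquad\text{for all }k>0,\ 0<s_1<s_2 .
\end{equation}
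Test $u_t=\mu_{xx}$ and \eqref{1.en} with $\rho_{kL}$ and integrate over
$(T,sL^2)$. By the Cauchy--Schwarz inequality, the changes of $\int\rho_{kL}u$
and $\int\rho_{kL}e$ over this time interval are at most
$C_{k,s}\Delta(T)^{1/2}+o(1)$. Letting $L\to\infty$ and then $T\to\infty$, we get
\begin{equation}\label{5.mean}
\int\rho_{kL}\,u(\cdot,sL^2)\to0,\qquad\int\rho_{kL}\,e(\cdot,sL^2)\to\Cal E_\infty
\qquad\text{for all }s>0 .
\end{equation}
By \eqref{5.dis}, every sequence $L\to\infty$ has a subsequence along which, for
almost every $s$, Lemma \ref{Lem.av} applies to $u(\cdot,sL^2)$ with $r=kL$.
Parts (c) and (d) of that lemma and \eqref{5.mean} force $\mu_0=0$ and
$\me(H_0)=\Cal E_\infty$. The last equation has only one root $H_\infty$ in
$[0,\frac14]$, and it is positive. By part (a), the solution is arrested at the
level $H_\infty$. This property is not affected by a shift of time.

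Let $U_0$ be a primitive of $u(\cdot,2)$. Next, we show that \eqref{4.lin} has
probability zero. For a power of two $L_0$, let $\Cal Z$ be the set of points $z$
with the following property: for every power of two $L\ge L_0$ there is
$\lambda_L(z)\ge1$ such that
$$
\big|\rho_L*U_0(x)-U_0(z)-\lambda_L(z)(x-z)/L\big|\le\tfrac14\lambda_L(z)
\qquad\text{for }|x-z|\le2L .
$$
This is a stationary random closed set. Let $z,z'\in\Cal Z$ with $z'-z\ge L_0$,
and take $L\le z'-z<2L$. Evaluating the inequalities for $z$ and for $z'$ at
$x=z'$, and then at $x=z$, we find
$$
U_0(z')-U_0(z)\ge\tfrac34\lambda_L(z)-\tfrac14\lambda_L(z'),\qquad
U_0(z')-U_0(z)\ge\tfrac34\lambda_L(z')-\tfrac14\lambda_L(z).
$$
Hence $U_0(z')-U_0(z)\ge\frac12$. If \eqref{4.lin} had positive probability,
then, for some $L_0$, so would the event $0\in\Cal Z$. The set $\Cal Z$ would
then have positive density and would contain positive points $z_j\le Cj$ with
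$z_{j+1}-z_j\ge L_0$. This contradicts $U_0(x)=o(x)$, which holds by the ergodic
theorem. The same argument applies to $-u$.

By Theorem \ref{Th.rig}, $\liminf_{L\to\infty}\Lambda_0(L)<\infty$ almost surely.
For a typical realization and all rational $l$, the ergodic theorem gives
$$
\EE|U_0(l)-U_0(0)|^2=\lim_{L\to\infty}\frac1{2L}\int_{-L}^L|U_0(x+l)-U_0(x)|^2dx
\le C\liminf_{L\to\infty}\Lambda_0(L)^2,
$$
with $C$ independent of $l$. On the other hand, testing
$u_t=f(u)_{xx}-u_{xxxx}$ with $\rho*1_{(0,l)}$ shows that
$\int_0^l(u(x,2)-u_0(x))\,dx$ is bounded by an absolute constant. This
contradicts \eqref{5.var}, and so $\Cal E_\infty=0$.

Finally, the laws of $u(\cdot,t)$, $t\ge1$, are carried by the compact set
$\Cal H$. Each of their limit points has zero energy and is therefore supported
by the constants $\pm1$. The two weights are equal, because $\EE u=0$.
\end{proof}

Let $\varsigma$ be the spectral measure of $u_0$. The variance in \eqref{5.var}
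equals $\int4\xi^{-2}\sin^2(\xi l/2)\,\varsigma(d\xi)$. Averaging over $l$ and
using Fatou's lemma, we see that \eqref{5.var} is equivalent to
\begin{equation}\label{5.spec}
\int\xi^{-2}\,\varsigma(d\xi)=\infty .
\end{equation}

\begin{corollary}\label{Cor.ap}
Let $u_0$ be a Bohr almost periodic function with $|u_0|\le1$, zero mean and
Fourier series $\sum_jc_je^{i\xi_jx}$. If $\sum_j|c_j/\xi_j|^2=\infty$, then the
mean value of $e(\cdot,t)$ tends to zero as $t\to\infty$. In particular, this is
so for the datum \eqref{0.ex}.
\end{corollary}
Indeed, the hull of $u_0$ with its Haar measure is uniquely ergodic and
satisfies \eqref{5.spec}. Since $e(0,t)$ is a continuous function on the hull,
the mean value of $e(\cdot,t)$ equals $\Cal E(t)$ for every datum in the hull.

\begin{corollary}\label{Cor.iid}
Let $u_0=b_j$ on $[j,j+1)$, where the $b_j$ are independent and identically
distributed, $|b_j|\le1$, $\EE b_j=0$ and $\EE b_j^2>0$. Then the energy per
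unit length tends to zero. Moreover, let $u^{(n)}$ be the solution on the circle
$\R/n\mathbb Z$ with data of the same kind, and let $e^{(n)}$ be its energy
density. Then for every $\delta>0$ there are $T$ and $n_0$ such that
$$
\EE\,\frac1n\int_0^ne^{(n)}(x,t)\,dx\le\delta\qquad\text{for all }t\ge T,\ n\ge n_0 .
$$
\end{corollary}
\begin{proof}
An independent shift, uniform in $[0,1)$, makes $u_0$ stationary and ergodic,
and the variance in \eqref{5.var} grows linearly. So Theorem \ref{Th.main}
applies. Choose $T$ with $\Cal E(T)\le\delta/2$. We may realize the datum on the
circle as the periodic extension of $(b_j)_{-n/2\le j<n/2}$. By Theorem
\ref{Th.bound} and continuous dependence, the left-hand side at $t=T$, which
equals $\EE\int_0^1e^{(n)}(x,T)\,dx$, converges to $\Cal E(T)$ as $n\to\infty$.
It is non-increasing in $t$.
\end{proof}

\begin{remark}
Condition \eqref{5.var} cannot be omitted. If $u_0$ has period $l$ and zero
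mean, then $u(\cdot,t)$ vanishes somewhere in every period, and its energy per
unit length stays above a positive constant depending only on $l$. We do not
claim that every datum violating \eqref{5.var} fails to separate. Nor should the
theorem be expected to hold for an arbitrary mean $m$, since the constants with
$1/\sqrt3<|m|<1$ are linearly stable and have positive energy.
\end{remark}

\end{document}
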